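\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\nullity}{\mathrm{nullity}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Matrix polarization uniformly in the number of sources,\\ with an application to Slepian-Wolf coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbe showed that, for a fixed number $m$ of correlated binary sources, the polar transform of length $n\to\infty$ turns arbitrary dependencies into linear ones. We prove this with polynomial speed and with constants that depend neither on $m$ nor on the distribution. For every $m$, the extracted linear forms have conditional entropy at most $m2^{-n^c}$ and account for all the redundancy up to $O(n^{-c})$ per source. The classical bound $2^{-n^\beta}$, $\beta<1/2$, persists for up to $2^{n^{c_\beta}}$ sources, and this range is optimal apart from the value of $c_\beta$. Jointly decoded polar codes therefore approach the Slepian-Wolf sum-rate, with a polynomially small gap per user, for that many users. The main ingredient is a new dimension-free entropy inequality, obtained by combining the polynomial Freiman-Ruzsa theorem with the polynomial method.
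\end{abstract}

\section{Introduction}

Ar\i kan's polar transform \cite{ari,ari3} is the matrix $G_n=\bigl[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr]^{\otimes \log_2 n}$ over $\F_2$, where $n$ is a power of 2. When it is applied to i.i.d.\ bits, almost every output bit is, given the preceding ones, either nearly uniform or nearly determined.

Suppose now that there are $m$ correlated sources. Throughout the paper, $X^n$ is an $m\times n$ matrix whose columns are independent with law $\mu$ on $\F_2^m$, and $Y_1,\dots,Y_n$ are the columns of $Y^n=X^nG_n$. Abbe proved the following.

\begin{thm}[{\cite[Theorem 2]{abbe}}]\label{old}
Fix $m$ and $\mu$, and let $n\to\infty$.
\begin{itemize}
\item Given $\e>0$, all but $o(n)$ indices $i$ are such that $H(Y_i[S]|Y^{i-1})$ is within $\e$ of an integer for every $S\subseteq[m]$.
\item Given $\e>0$, there are matrices $A_i\in\F_2^{m\times m}$ with $H(A_iY_i|Y^{i-1})\le\e$ for every $i$, whose average nullity tends to $H(\mu)$.
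\item The last statement allows $\e=O(2^{-n^\beta})$ for any $\beta<1/2$.
\end{itemize}
\end{thm}

The proof uses martingale convergence, and does not tell how large $n$ has to be in terms of $m$, $\mu$ and the accuracy. A remark in \cite[Section 3]{abbe} suggests that the results might extend to $m=o(n)$.

For $m=1$ the speed of polarization is now known to be polynomial \cite{gx,hau,mhu}. The same is true over prime alphabets \cite{gv,bgnrs}, with exponents that depend on the alphabet. Polarization to subgroups, as in Theorem \ref{old}, has been established for multiple access channels and for all finite abelian groups \cite{mmac,sp,nt}, as an asymptotic statement about a fixed alphabet. For several sources, Liu and Abbe \cite{la} obtain polynomial speed by onion-peeling, that is, by conditioning each row on the whole of the previous rows. This reduces the problem to $m=1$ and does not concern the entropies in Theorem \ref{old}; the joint case is left there for future work. We know of no polynomial bound in Theorem \ref{old} for general $\mu$, even when $m=2$. Uniformity in the alphabet is also not to be taken for granted: on the circle group, the unpolarized fraction can be as large as $\Omega(1/\log n)$ \cite{circle}.

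This paper proves Theorem \ref{old} with polynomial speed and absolute constants, and determines how fast $m$ may grow, up to the values of the exponents. The first item holds for $m$ up to a power of $n$, but fails already at $m=\lceil8\sqrt n\,\rceil$. The other two items, with the rate measured per source, hold up to $m=2^{n^{\Theta(1)}}$ and no further.

The following notation is used.
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, $Y^{i}=(Y_1,\dots,Y_i)$, and $y[S]$ is the restriction of $y$ to the coordinates in $S$.
\item Logarithms and entropies are in base 2, and $h_2$ is the binary entropy function. Variables inside an entropy take finitely many values.
\item $P*Q$ is the convolution of two laws, and $U_K$ is the uniform law on a subspace $K$.
\item For subspaces $K,L$, we write $[K:L]=\dim K-\dim(K\cap L)=\dim(K+L)-\dim L$. This satisfies $[K:L]\le[K:M]+[M:L]$.
\end{itemize}

\subsection{Comment on the tools}

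A polarization step compares $H(X+X')$ with $H(X)$, for an independent copy $X'$ of $X$. The polynomial Freiman-Ruzsa (PFR) theorem of Gowers, Green, Manners and Tao \cite{ggmt} bounds the difference from below by the distance from $X$ to a subspace, in every dimension. Abbe, Sandon, Shashkov and Viazovska \cite{assv} brought this theorem into polarization theory to study Reed-Muller codes. We combine it with a square-root potential, of the kind used for one source in \cite{gx,hau}, to get polynomial speed.

Exponentially small entropies need more, namely a form of what \cite{bgnrs} calls suction: an entropy that is already small must drop sharply. The usual Bhattacharyya bounds lose a factor $2^{\Theta(m)}$. Bounds through the error probability avoid this loss, but they apply only once the total entropy is below one bit, whereas the PFR theorem brings it down only to $mn^{-c}$. Dimension-free suction was proved by Cohen and Zakharov \cite{cz} and, in sharp form, by Park \cite{park}. Their gain is logarithmic, and iterating it over $\log n$ steps yields only $n^{-O(\log\log n)}$. We show that three steps give a polynomial gain (Theorem \ref{suction}).

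\section{Results}

\subsection{Matrix polarization}

\begin{definition}
An index $i\in[n]$ is \emph{$\e$-polarized} if there is a subspace $K\subseteq\F_2^m$ such that
$$|H(MY_i|Y^{i-1})-\dim(MK)|\le\e$$
for every binary matrix $M$ with $m$ columns.
\end{definition}

Taking for $M$ a coordinate projection shows that such an index satisfies the condition in the first item of Theorem \ref{old}.

\begin{thm}\label{main}
There are absolute constants $c,C>0$, and constants $c_\beta,C_\beta>0$ depending only on $\beta\in(0,1/2)$, such that the following hold for every $m\ge1$, every law $\mu$ on $\F_2^m$ and every $n$ which is a power of 2.
\begin{itemize}
\item[(i)] For every $\e>0$, the number of indices that are not $\e$-polarized is at most
$$\sqrt{H(\mu)/\e}\;\,n^{1-1/4000}.$$
\item[(ii)] There are matrices $A_1,\dots,A_n\in\F_2^{m\times m}$ with
$$\max_i H(A_iY_i|Y^{i-1})\le m2^{-n^c},\qquad \frac1n\sum_{i=1}^n\nullity(A_i)\le H(\mu)+Cmn^{-c}.$$
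\item[(iii)] If $m\le2^{n^{c_\beta}}$, there are matrices $A_1,\dots,A_n\in\F_2^{m\times m}$ with
$$\max_i H(A_iY_i|Y^{i-1})\le 2^{-n^\beta},\qquad \frac1n\sum_{i=1}^n\nullity(A_i)\le H(\mu)+C_\beta mn^{-c_\beta},$$
and all but $C_\beta(1+\sqrt{H(\mu)})\,n^{1-c_\beta}$ indices are $2^{-n^\beta}$-polarized.
\end{itemize}
\end{thm}

We always have $H(Y_i|Y^{i-1})\le H(A_iY_i|Y^{i-1})+\nullity(A_i)$, so the average nullity in (iii) is at least $H(\mu)-2^{-n^\beta}$. Fixing $m$ thus gives back Theorem \ref{old}, with polynomial rates. The bound in (i) involves only the entropy of $\mu$, whatever the number of rows. The proof also allows i.i.d.\ side information, in which case $H(\mu)$ becomes the conditional entropy of a column.

Since $H(\mu)\le m$, the first item of Theorem \ref{old} holds uniformly in $\mu$ when $m=o(n^{1/2000})$. The next result shows that a polynomial restriction is needed there, and that a stretched-exponential restriction is needed in (iii).

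\begin{prop}\label{limits}
\begin{itemize}
\item[(a)] If $m\ge8\sqrt n$, there is a product law $\mu$ such that every $i\in[n]$ has a $j\in[m]$ with $0.2\le H(Y_i[j]|Y^{i-1})\le0.8$.
\item[(b)] Fix $p\in(0,1/2)$ and $\beta>1/2$. Let $m\ge2^{n^\beta}$ and let $\mu$ have i.i.d.\ Bernoulli$(p)$ components, so that $H(\mu)=mh_2(p)$. If $H(A_iY_i|Y^{i-1})\le1$ for all $i$, then the average nullity of the $A_i$ is $(1-o(1))m$ as $n\to\infty$.
\end{itemize}
\end{prop}

\begin{remark}
Our exponents are small and have not been optimized; for $m=1$, much better ones are known \cite{mhu}. We do not know whether the bound $m2^{-n^c}$ in (ii) can be replaced by $m2^{-n^\beta}$ for every $\beta<1/2$ with no restriction on $m$.
\end{remark}

\subsection{An entropy inequality}

\begin{definition}
A \emph{source} $W=(X|Z)$ is a pair of random variables, with $X$ in a finite-dimensional vector space $V$ over $\F_2$. Its entropy is $H(W)=H(X|Z)$. With $(X',Z')$ an independent copy of $(X,Z)$, let
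$$W^-=(X+X'\,|\,Z,Z'),\qquad W^+=(X'\,|\,X+X',Z,Z').$$
For a word $b$ in the two signs, $W^b$ is obtained by applying the signs from left to right. For a subspace $K\subseteq V$, let
$$W/K=(X\bmod K\,|\,Z),\qquad H_K(W)=H(X\,|\,X\bmod K,Z)=H(W)-H(W/K).$$
Following \cite{park}, we call $W$ \emph{$\lambda$-sparse} if $H_K(W)\le\lambda\dim K$ for every $K$.
\end{definition}

Park \cite[Theorem 8.2]{park} shows that a $\lambda$-sparse source, $0<\lambda<1$, satisfies
\begin{equation}\label{parkbound}
H(W^+)\le\frac{320}{\log(1/\lambda)}\,H(W).
\end{equation}
A single biased bit shows that the logarithm cannot be improved. This obstruction disappears for $W^{+++}$, which is one of eight independent copies of $X$, observed through all their differences and all their side information.

\begin{thm}\label{suction}
Let $\eta=10^{-5}$. There is an absolute constant $C_0$ such that every $\lambda$-sparse source, $0<\lambda\le1$, satisfies
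$$H(W^{+++})\le C_0\lambda^\eta H(W).$$
\end{thm}

By Lemma \ref{trim} below, every source therefore has, for each $\delta\in(0,1)$, a quotient with $H((W/K)^{+++})\le\delta H(W/K)$ and $\dim K\le(C_0/\delta)^{1/\eta}H(W)$. With one plus sign in place of three, the coefficient of $H(W)$ has to be exponential in $1/\delta$ \cite[Proposition 9.3]{park}.

\subsection{Compression results}

\begin{thm}\label{sw}
Let $\beta\in(0,1/2)$ and $m\le2^{n^{c_\beta}}$. For every law $\mu$ on $\F_2^m$, the jointly decoded polar code of Section \ref{compression} compresses the $m$ rows of $X^n$ separately, with sum-rate at most $H(\mu)+C_\beta mn^{-c_\beta}$ and block error probability at most $n2^{-n^\beta}$.
\end{thm}

In particular, a gap $\delta$ per user is reached at a block length polynomial in $1/\delta$ and $\log m$.

\section{Compression}\label{compression}

In the Slepian-Wolf problem, user $j$ sees only row $j$ of $X^n$, and a common decoder has to recover the whole matrix. We use the scheme of \cite{abbe} with the matrices of Theorem \ref{main}(iii). For each $i$, choose $B_i\subseteq[m]$ so that the columns of $A_i$ outside $B_i$ form a basis of its column space. Then $|B_i|=\nullity(A_i)$, and any $y\in\F_2^m$ is determined by $A_iy$ and $y[B_i]$.

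\medskip\noindent
{\bf Jointly decoded polar code.}
\begin{enumerate}
\item User $j$ multiplies its row by $G_n$ and sends the bits $Y_i[j]$ for which $j\in B_i$.
\item For $i=1,\dots,n$, the decoder takes for $\hat Y_i$ the most likely value of $Y_i$ given the received bits $Y_i[B_i]$ and given $Y^{i-1}=\hat Y^{i-1}$.
\item The decoder outputs $\hat Y^nG_n^{-1}$.
\end{enumerate}

\begin{remark}
Encoding takes $O(n\log n)$ operations per user. The decoder handles distributions on $\F_2^m$, so its cost is in general exponential in $m$, and we give no efficient construction of the sets $B_i$. The onion-peeling codes of \cite{la} remain preferable in complexity. Theorem \ref{sw} supplies the polynomial block length that was missing for joint decoding.
\end{remark}

\section{Proofs}

\subsection{Preliminaries}

The \emph{posterior} of $W=(X|Z)$ is the random law $P_Z$ of $X$ given $Z$. We identify two sources when their posteriors, taken up to translation, have the same distribution. All the operations and quantities attached to sources below respect this identification. A single law is regarded as a source with constant $Z$.

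The chain rule gives $H(W^-)+H(W^+)=2H(W)$. If $W=\mu$ and $n=2^k$, then $(Y_i|Y^{i-1})=W^b$, where $b\in\{-,+\}^k$ is the binary expansion of $i-1$ \cite{ari3,abbe}. Averages over $i$ are thus expectations over a uniformly random word $b$.

Write $W'\preceq W$ if $W=(X|Z)$ and $W'=(X|Z,T)$ for some random variable $T$. This relation is preserved by both transforms and by quotients. It implies $H(W')\le H(W)$ and $H_K(W')\le H_K(W)$, so that $W'$ is $\lambda$-sparse if $W$ is. We have
\begin{equation}\label{order}
W^+\preceq W\preceq W^-,\qquad W^{+-}\preceq W^{-+},\qquad W^-/K=(W/K)^-,\qquad W^b/K\preceq(W/K)^b.
\end{equation}
For $W\preceq W^-$, reveal $X'$. For the second relation, take four independent copies $(X_j,Z_j)$ and put $F=(X_1+X_2+X_3+X_4,Z_1,\dots,Z_4)$. Then
\begin{equation}\label{four}
W^{-+}=(X_1+X_3\,|\,F),\qquad W^{+-}=(X_1+X_3\,|\,F,X_1+X_2).
\end{equation}
The remaining relations are immediate from the definitions.

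\begin{definition}
For a source $W$ and a subspace $K$, let
$$f(W,K)=H(W/K),\qquad g(W,K)=\dim K-H_K(W),\qquad \Delta(W,K)=f(W,K)+g(W,K).$$
Let $\Delta(W)=\min_K\Delta(W,K)$, and fix a minimizer $K(W)$.
\end{definition}

Both $f$ and $g$ are nonnegative. They vanish together exactly when the posterior is always uniform on a coset of $K$. Note that
\begin{equation}\label{identity}
H(W)=\dim K+f(W,K)-g(W,K).
\end{equation}

\begin{lemma}\label{compare}
For all subspaces $K,L$, we have $\bigl|H(W/L)-[K:L]\bigr|\le\Delta(W,K)$.
\end{lemma}
\begin{proof}
On one side, $H(W/L)\le H(W/(K+L))+[K:L]\le f(W,K)+[K:L]$. On the other,
$$H(W/L)\ge H(X\bmod L\,|\,X\bmod K,Z)=H_K(W)-H_{K\cap L}(W)\ge[K:L]-g(W,K).\qedhere$$
\end{proof}

\begin{lemma}[{\cite[Lemma 9.1]{park}}]\label{trim}
For every source $W$ and every $\lambda>0$, there is a subspace $K$ such that $\dim K\le H(W)/\lambda$ and $W/K$ is $\lambda$-sparse.
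\end{lemma}
\begin{proof}
Let $K$ minimize $H(W/K)+\lambda\dim K$. Compare it with $\{0\}$ for the first claim, and with the subspaces containing $K$ for the second.
\end{proof}

The Ruzsa distance $d[P;Q]=H(P*Q)-\frac12H(P)-\frac12H(Q)$ is symmetric, is invariant under translating either law, and satisfies the triangle inequality \cite{ggmt}. Since $H(P*U_K)=\dim K+H(P/K)$, we have $\Delta(P,K)=2d[P;U_K]$. We use the following two results.

\begin{thm}[{\cite[Theorem 1.8 and Lemma A.2]{ggmt}}]\label{pfr}
Let $V$ be a finite-dimensional vector space over $\F_2$.
\begin{itemize}
\item[(a)] For all laws $P,Q$ on $V$, some subspace $K$ satisfies $d[P;U_K]+d[Q;U_K]\le11\,d[P;Q]$.
\item[(b)] Let $A,B$ be possibly dependent random variables in $V$, and let $P_y,Q_y$ be their laws given $A+B=y$. Then
$$\E\,d[P_{A+B};Q_{A+B}]\le3I(A;B)+2H(A+B)-H(A)-H(B).$$
\end{itemize}
\end{thm}

Part (a) of the next lemma is a conditional PFR theorem, as in \cite{assv}. Part (b) is the four-sample argument of \cite{ggmt}, in the form with side information found in \cite[Lemma 6.3]{park}.

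\begin{lemma}\label{cond}
Let $W$ be a source and let $J(W)=H(W^{-+})-H(W^{+-})\ge0$.
\begin{itemize}
\item[(a)] $\Delta(W)\le13\,(H(W^-)-H(W))$.
\item[(b)] The posterior $P$ of $W^{+-}$ satisfies $\E\Delta(P)\le33J(W)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For two values $z_1,z_2$ of $Z$, apply Theorem \ref{pfr}(a) to $P_{z_1},P_{z_2}$. The resulting $K$ satisfies, by the triangle inequality,
$$\Delta(W)\le2\E\,d[P_Z;U_K]\le\E\,d[P_Z;P_{z_1}]+\E\,d[P_Z;P_{z_2}]+11\,d[P_{z_1};P_{z_2}].$$
Average over independent $z_1,z_2$, and use $\E\,d[P_Z;P_{Z'}]=H(W^-)-H(W)$.

(b) In the notation of \eqref{four}, let $A=X_1+X_3$ and $B=X_2+X_3$. By symmetry, $A$, $B$ and $A+B$ all have conditional entropy $H(W^{-+})$ given $F$. Also $H(A,B|F)=H(W^{-+})+H(W^{+-})$, so $I(A;B|F)=J(W)$. Given $F$ and $A+B$, the law of $A$ is $P$ and the law of $B$ is a translate of $P$. Applying Theorem \ref{pfr}(b) for each value of $F$ and averaging gives $\E\,d[P;P]\le3J(W)$. Finally, $\Delta(P)\le11\,d[P;P]$ by Theorem \ref{pfr}(a).
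\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}

Define the potential
$$\Psi(W)=\min_K\Bigl(\sqrt{f(W,K)}+\sqrt{g(W,K)}\Bigr).$$
Then $\Delta(W)\le\Psi(W)^2\le2\Delta(W)$. The choice $K=\{0\}$ gives $\Psi(W)^2\le H(W)$.

\begin{lemma}\label{contract}
Every source satisfies $\frac12\bigl(\Psi(W^-)+\Psi(W^+)\bigr)\le\bigl(1-\frac1{5408}\bigr)\Psi(W)$.
\end{lemma}
\begin{proof}
Let $K$ attain $\Psi=\Psi(W)$, and write $f,g,f^\pm,g^\pm$ for the quantities of $W$ and $W^\pm$ at this $K$. By \eqref{order} we have $f^-+f^+\le2f$, and then \eqref{identity} gives $g^-+g^+\le2g$. This settles the case $\Psi=0$, so assume $\Psi>0$.

Put $x=f-f^+$ and $y=g-g^-$. Since $W^+\preceq W\preceq W^-$, we have $0\le x\le f$ and $0\le y\le g$. Moreover $f^-\le f+x$ and $g^+\le g+y$. By \eqref{identity} and Lemma \ref{cond}(a),
$$x+y\ge(f^--f)+(g-g^-)=H(W^-)-H(W)\ge\Psi^2/26.$$
Now use $\frac12(\sqrt{1+t}+\sqrt{1-t})\le1-t^2/8$ for $t\in[0,1]$, followed by the Cauchy-Schwarz inequality. Reading $0/0$ as $0$, we get
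$$\Psi-\frac{\Psi(W^-)+\Psi(W^+)}2\ge\frac{x^2}{8f^{3/2}}+\frac{y^2}{8g^{3/2}}\ge\frac{(x+y)^2}{8\Psi^3}\ge\frac{\Psi}{5408}.\qedhere$$
\end{proof}

Since $1-1/5408\le2^{-1/4000}$, a uniformly random word $b$ of length $k$ satisfies
\begin{equation}\label{rough}
\E\sqrt{\Delta(W^b)}\le\sqrt{H(W)}\;2^{-k/4000}.
\end{equation}
By Lemma \ref{compare} with $L=\ker M$, the index corresponding to $b$ is $\e$-polarized whenever $\Delta(W^b)\le\e$. Markov's inequality gives (i).\qed

\subsection{Proof of Theorem \ref{suction}}

The plan is to show that, as long as $W$ is sparse, replacing $W$ by $W^-$ multiplies $H(W^{+++})$ by a factor greater than 2. Since $H(W)$ at most doubles, the ratio $H(W^{+++})/H(W)$ grows geometrically. It never exceeds 1, so it must have been small at the start.

The first lemma says that a sparse source cannot nearly fill a coset of a random subspace $K$ if most of $K$ can be predicted without looking at the source. It rests on the standard triangular criterion of the polynomial method; see \cite{bl} for related problems about flats in $\F_2^N$.

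\begin{lemma}\label{isolate}
Let $W=(X|Z)$ be $\lambda$-sparse. Let $T$ be a random variable that determines both $Z$ and a subspace $K$, and let $L$ be a random subspace independent of $(X,Z)$. Then
$$H(X\,|\,T,X\bmod K)\le\tfrac1{10}\,\E\dim K+4\,\E[K:L]+\lambda\,\E\dim L.$$
\end{lemma}
\begin{proof}
Put $t=1/16$. Let $p$ be a nonnegative function on $\F_2^N$. For each $x$ with $p(x)>0$, let $E_x$ be an affine subspace through $x$, of codimension $a(x)$. Writing $p(E)=\sum_{y\in E}p(y)$, we claim that
\begin{equation}\label{kraft}
\sum_{x:\,p(x)>0}t^{a(x)}\frac{p(x)}{p(E_x)}\le(1+t)^N.
\end{equation}
Give the points $x$ of the support independent exponential clocks of rates $p(x)$. Call $x$ a winner if its clock rings first among those in $E_x$. This happens with probability $p(x)/p(E_x)$. If $x$ is a winner, the indicator function of $E_x$ equals 1 at $x$ and vanishes at all earlier winners. The indicators of the winners are therefore linearly independent over $\F_2$. The indicator of $E_x$ is a polynomial of degree $a(x)$, so the number $\nu_a$ of winners with $a(x)\le a$ is at most $\sum_{j\le a}\binom Nj$. Hence
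$$\sum_{x\text{ winner}}t^{a(x)}=(1-t)\sum_{a\ge0}t^a\nu_a\le\sum_j\binom Njt^j=(1+t)^N.$$
Taking expectations proves \eqref{kraft}.

For $x$ in the support of $P_Z$, define
$$w(x)=\max_{M\subseteq K}\;t^{\dim K-\dim M}\,\frac{P_Z(x)}{P_Z(x+M)},$$
where $M$ ranges over subspaces. The function $w$ is determined by $T$. By \eqref{kraft}, its sum over any coset of $K$ is at most $(1+t)^{\dim K}$. Gibbs' inequality, applied conditionally on $T$ and on the coset of $X$, gives
$$H(X\,|\,T,X\bmod K)\le\log(1+t)\,\E\dim K+\E\log\frac1{w(X)}.$$
Here $\log(17/16)<1/10$. The choice $M=K\cap L$ shows that
$$\log\frac1{w(X)}\le4[K:L]+\log\frac{P_Z(X+L)}{P_Z(X)}.$$
As $L$ is independent of $(X,Z)$, the last term has expectation $\E H_L(W)\le\lambda\,\E\dim L$.
\end{proof}

\begin{lemma}\label{key}
If $W$ is $\frac1{30}$-sparse, then $H(W^{-+++})-H(W^{+++-})\ge H(W^{+++})/6120$.
\end{lemma}
\begin{proof}
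Put $h=H(W^{+++})$, $\iota=H(W^{-+++})-H(W^{+++-})$ and $\delta=34\iota$. By \eqref{order},
$$W^{+++-}\preceq W^{++-+}\preceq W^{+-++}\preceq W^{-+++},$$
so that $0\le J(W^{++})\le\iota$.

A \emph{tuple} $\omega=((X_j,Z_j))_{j\in[8]}$ consists of eight independent copies of $(X,Z)$. Let $D(\omega)$ be the list of all $Z_j$ and all $X_j+X_l$, and let $P_\omega$ be the law of $X_1$ given $D(\omega)$. This is the posterior of $W^{+++}$, and each $X_j$ has a translate of $P_\omega$ as its conditional law. For independent tuples $\omega,\omega'$, the law $P_\omega*P_{\omega'}$ is the posterior of $W^{+++-}$. Set
$$K(\omega,\omega')=K(P_\omega*P_{\omega'}),\qquad e(\omega,\omega')=\Delta(P_\omega*P_{\omega'}).$$
Lemma \ref{cond}(b), applied to $W^{++}$, gives $\E e\le33\iota\le\delta$. By Lemma \ref{compare}, every subspace $L$ satisfies
\begin{equation}\label{sandwich}
\max\{H(P_\omega/L),H(P_{\omega'}/L)\}-e\;\le\;[K(\omega,\omega'):L]\;\le\;H(P_\omega/L)+H(P_{\omega'}/L)+e.
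\end{equation}
This holds pointwise, so $L$ may depend on the tuples in any way.

\medskip\noindent
\emph{Step 1: exchanging entries hardly changes the subspace.} Let $(\sigma,\sigma')$ be obtained from $(\omega,\omega')$ by exchanging the $j$-th entries of the two tuples, for all $j$ in some fixed set. We claim that
\begin{equation}\label{swap}
\E[K(\sigma,\sigma'):K(\omega,\omega')]\le2\delta.
\end{equation}
Let $R_j=X_j+X_j'$, and let $F$ be the list of all $Z_j$, $Z_j'$ and $R_j+R_l$. Each of $T_1=(D(\omega),D(\omega'))$ and $T_2=(D(\sigma),D(\sigma'))$ determines $F$. With $\nu=H(W^{+++-})$, we have
$$H(R_1|T_1)=H(R_1|T_2)=\nu,\qquad H(R_1|F)=H(W^{-+++})=\nu+\iota.$$
Draw $T_0$ from the conditional law of $T_1$ given $(R_1,F)$, independently of $(\omega,\omega')$ given $(R_1,F)$. For $a=0,1,2$, let $M_a$ be the subspace attached to $T_a$, so that $M_1=K(\omega,\omega')$ and $M_2=K(\sigma,\sigma')$. The three pairs $(R_1,T_a)$ have the same law. Thus $\phi=H(R_1\bmod M_a|T_a)$ does not depend on $a$, and \eqref{identity} gives
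$$\E\dim M_a=\nu-2\phi+\E e.$$
For $a=1,2$, conditional independence gives $I(R_1;T_0|T_a)\le I(R_1,T_a;T_0|F)=I(R_1;T_0|F)=\iota$. The cosets of $R_1$ modulo $M_a$ and modulo $M_0$ determine its coset modulo $M_a\cap M_0$. Therefore
$$\nu-\iota\le H(R_1|T_a,T_0)\le2\phi+\E\dim(M_a\cap M_0).$$
The last two displays give $\E[M_a:M_0]=\E[M_0:M_a]\le\iota+\E e\le\delta$. The triangle inequality yields \eqref{swap}.

\medskip\noindent
\emph{Step 2: a single entry contributes little to the subspace.} Take three independent tuples $\omega,\omega',\omega''$. For $0\le t\le8$, let $(\omega_t,\omega_t')$ be obtained from $(\omega,\omega')$ by exchanging the first $t$ entries. Thus $\omega_0=\omega$ and $\omega_8=\omega'$. Put
$$K_t=K(\omega_t,\omega''),\qquad L_t=K_0+\dots+K_t,\qquad L=K_0+K_8.$$
By the left side of \eqref{sandwich}, each of $H(P_\omega/L)$, $H(P_{\omega'}/L)$ and $H(P_{\omega''}/L)$ has expectation at most $\delta$. Applying \eqref{sandwich}, then \eqref{swap}, then \eqref{sandwich} twice more, we obtain in turn
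$$\E[K(\omega,\omega'):L]\le3\delta,\quad \E[K(\omega_t,\omega_t'):L]\le5\delta,\quad \E H(P_{\omega_t}/L)\le6\delta,\quad \E[K_t:L]\le8\delta.$$
Likewise $\E H(P_{\omega''}/K_0)\le\delta$, so \eqref{sandwich} gives $\E[K_8:K_0]\le h+2\delta$. It follows that
$$\sum_{t=1}^8\E[K_t:L_{t-1}]=\E(\dim L_8-\dim K_0)\le\E[K_8:K_0]+\sum_{t=1}^7\E[K_t:L]\le h+58\delta.$$
Moreover, \eqref{sandwich} with the zero subspace gives $\E\dim K_t\le2h+\delta$ for every $t$. We can therefore fix $t\in[8]$ such that
\begin{equation}\label{three}
\E\dim K_t\le2h+\delta,\qquad \E[K_t:L_{t-1}]\le\frac h8+8\delta,\qquad \E\dim L_{t-1}\le3h+59\delta.
\end{equation}

\medskip\noindent
\emph{Step 3: conclusion.} The $t$-th entry $(X_t',Z_t')$ of $\omega_t$ occurs in none of $\omega_0,\dots,\omega_{t-1},\omega''$, so it is independent of $L_{t-1}$. Apply Lemma \ref{isolate} to this entry, with $T=(D(\omega_t),D(\omega''))$ and the subspaces $K_t$ and $L_{t-1}$. Its left side is $h-\E H(P_{\omega_t}/K_t)$, which is at least $h-\delta$ by \eqref{sandwich}. Using \eqref{three},
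$$h-\delta\le\frac{2h+\delta}{10}+4\Bigl(\frac h8+8\delta\Bigr)+\frac{3h+59\delta}{30}\le\frac45h+35\delta.$$
Hence $h\le180\delta=6120\iota$.
\end{proof}

We also need the following qualitative consequence of Park's bound \eqref{parkbound}. A short proof is included in Appendix \ref{app}.

\begin{lemma}[\cite{cz,park}]\label{weak}
Let $\gamma(\lambda)$ be the supremum of $H(W^+)/H(W)$ over all $\lambda$-sparse sources of positive entropy, in all dimensions. Then $\gamma(\lambda)\to0$ as $\lambda\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{suction}]
Fix $\lambda_0\in(0,1/30]$ with $\gamma(\lambda_0)\le10^{-5}$, and put $\rho=1+5\cdot10^{-5}$. If $U$ is a $\lambda_0$-sparse source, then so is $U^{+++}$, whence $H(U^{+++-})\ge(2-10^{-5})H(U^{+++})$. Adding Lemma \ref{key}, we get
\begin{equation}\label{growth}
H(U^{-+++})\ge2\rho\,H(U^{+++}).
\end{equation}

Let $W$ be $\lambda$-sparse, let $k=\lfloor\frac12\log(1/\lambda)\rfloor$, and let $W_j$ be the result of $j$ minus transforms of $W$. We have $H(W_k)\le2^kH(W)$. By Lemma \ref{trim}, there is a subspace $K$ with $\dim K\le2^kH(W)/\lambda_0$ such that $W_k/K$ is $\lambda_0$-sparse. The sources $U_j=W_j/K$ satisfy $U_j\preceq U_j^-=U_{j+1}$, so $U_0,\dots,U_k$ are all $\lambda_0$-sparse. Iterating \eqref{growth},
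$$(2\rho)^kH(U_0^{+++})\le H(U_k^{+++})\le2^kH(W).$$
Finally, by \eqref{order} and the sparsity of $W$,
\begin{align*}
H(W^{+++})&=H(W^{+++}/K)+H_K(W^{+++})\\
&\le H(U_0^{+++})+\lambda\dim K\le\bigl(\rho^{-k}+\sqrt\lambda/\lambda_0\bigr)H(W).
\end{align*}
Since $\frac12\log\rho>\eta$, the theorem holds with $C_0=\rho+1/\lambda_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}

Let $W$ be a source on $V=\F_2^m$ and let $n=2^k$. For each word $b$ of length $k$ we construct a subspace $K_b$, and we take for $A_i$ any matrix with kernel $K_b$. What has to be shown is
\begin{equation}\label{goal}
H(W^b/K_b)\le m2^{-n^c}\ \text{ for all }b,\qquad \E\dim K_b\le H(W)+Cmn^{-c}.
\end{equation}
We may assume that $k$ exceeds any given absolute constant, since otherwise $K_b=V$ works with $C$ large enough.

Let $a$ be the prefix of $b$ of length $\lceil k/2\rceil$, and put $u_0=k/16000$. All the sources involved satisfy $\Delta\le H\le m$, so \eqref{rough} gives $\E\Delta(W^a)\le m2^{-2u_0}$. Cut the rest of $b$ into $q$ groups, each made of $r=\lfloor u_0/6\rfloor$ consecutive triples of signs, followed by fewer than $3r$ leftover signs. For large $k$ we have $qr\ge k/7$.

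Call $b$ \emph{regular} if $\Delta(W^a)\le m2^{-u_0}$ and every group contains at least $r/16$ triples equal to ${+}{+}{+}$. By the inequalities of Markov and Hoeffding, $b$ fails to be regular with probability at most $2^{-u_0}+ke^{-r/128}$. In that case set $K_b=V$.

For regular $b$, we read the word from $a$ onwards. We maintain a subspace $K$ and a number $u$ such that the current source $W'$ satisfies
$$H(W'/K)\le m2^{-u}.$$
Start from $W'=W^a$, $K=K(W^a)$ and $u=u_0$. Put $\theta=1+\eta/4$. As long as $u\ge u_0/2$, the next triple is handled as follows.
\begin{itemize}
\item If it is not ${+}{+}{+}$, keep $K$ and replace $u$ by $u-3$. This is valid because, by \eqref{order}, each sign at most doubles $H(W'/K)$.
\item If it is ${+}{+}{+}$, apply Lemma \ref{trim} to $W'/K$ with $\lambda=2^{-u/2}$. This gives $K'\supseteq K$ such that $W'/K'$ is $\lambda$-sparse and $\dim K'-\dim K\le m2^{-u/2}\le m2^{-u_0/4}$. By \eqref{order} and Theorem \ref{suction}, for large $k$,
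$$H\bigl((W')^{+++}/K'\bigr)\le C_02^{-\eta u/2}\,m2^{-u}\le m2^{-\theta u}.$$
Replace $K$ by $K'$ and $u$ by $\theta u$.
\end{itemize}

Suppose that a group is entered with a value $u\ge u_0$. Within the group the value stays at least $u-3r\ge u/2$, so the rules apply. The worst order is the one where all subtractions come first, so the group is left with a value at least $\theta^{r/16}u/2\ge\theta^{r/32}u$, for large $k$. By induction the rules apply in every group. On the leftover signs we keep $K$, and $u$ decreases by at most $3r\le u_0/2$. The final value of $u$ is thus at least
$$\tfrac12u_0\,\theta^{qr/32}\ge\theta^{k/224}=n^{(\log\theta)/224}.$$
Let $K_b$ be the final subspace. By \eqref{identity}, $\dim K(W^a)\le H(W^a)+\Delta(W^a)$, and $\E H(W^a)=H(W)$. Therefore
$$\E\dim K_b\le H(W)+m\bigl(2^{-2u_0}+k2^{-u_0/4}+2^{-u_0}+ke^{-r/128}\bigr).$$
The bracket is exponentially small in $k$, with absolute constants. This proves \eqref{goal}.\qed

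\subsection{Proof of Theorem \ref{main}(iii)}

The last stage follows the method of Ar\i kan and Telatar \cite{at}. In place of the Bhattacharyya parameter, we use two parameters whose recursions do not involve the size of the alphabet.

\begin{lemma}\label{fine}
Let $W$ be a source on $\F_2^m$ and let $K$ be a subspace. Let $b$ be a uniformly random word of any given length, with $w_+$ plus signs and $w_-$ minus signs. Then
\begin{align*}
\pp\bigl\{f(W^b,K)>(m+2)\,2^{-2^{w_+-1}}\bigr\}&\le6f(W,K)^{1/8},\\
\pp\bigl\{g(W^b,K)>(m+2)\,2^{-2^{w_--1}}\bigr\}&\le6g(W,K)^{1/8}.
\end{align*}
\end{lemma}
\begin{proof}
\emph{A scalar process.} Let $\xi_0,\dots,\xi_\ell\ge0$ be driven by fair coin tosses, with $\xi_0$ deterministic, $\xi_j\le\xi_{j-1}^2$ on heads and $\xi_j\le4\xi_{j-1}$ on tails. If $w$ is the number of heads, we claim that
\begin{equation}\label{scalar}
\pp\{\xi_\ell>2^{-2^w}\}\le4\xi_0^{1/4}.
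\end{equation}
We may assume $\xi_0>0$. Continue the tosses forever, let $N_j$ be the number of tails preceded by exactly $j$ heads, and put $\Sigma=\sum_{j\ge0}2^{-j}N_j$. By induction on $\ell$, $2^{-w}\log\xi_\ell\le\log\xi_0+2\Sigma$. The $N_j$ are i.i.d.\ geometric, so Jensen's inequality gives
$$\E2^{\Sigma/2}\le\prod_{j\ge0}\bigl(\E2^{N_0/2}\bigr)^{2^{-j}}=(2-\sqrt2)^{-2}<3.$$
The event in \eqref{scalar} forces $2^{\Sigma/2}>(2\xi_0)^{-1/4}$, and Markov's inequality proves the claim.

\medskip\noindent
\emph{The bound on $f$.} For a source $U$ of dimension at most $m$ with posterior $P$, let $e=1-\max_xP(x)$ and $\zeta(U)=\E\sqrt e$. The bound $e\le H(P)$ and Fano's inequality, with $h_2(x)\le2\sqrt x$, give
$$\zeta(U)\le\sqrt{H(U)},\qquad H(U)\le(m+2)\sqrt{\zeta(U)}.$$
Fix two posteriors $P,P'$, translated so that their modes are 0, with errors $e,e'$. Let $X\sim P$ and $X'\sim P'$ be independent. Since $\pp\{X+X'\ne0\}\le e+e'$, we get $\zeta(U^-)\le2\zeta(U)$.

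For the plus transform, $X$ and $X'$ determine each other given their sum, so we may assume $e\le e'$ and guess $X=0$. Let $\pi(y)=\pp\{X+X'=y\}$ and $\pi_1(y)=\pp\{X\ne0,X+X'=y\}$. Then $\pi_1(0)\le ee'$, $\sum_y\pi_1(y)=e$ and $\sum_{y\ne0}\pi(y)\le2e'$. By the Cauchy-Schwarz inequality over $y\neq0$, the contribution of $(P,P')$ to $\zeta(U^+)$ is at most
$$\sum_y\sqrt{\pi(y)\pi_1(y)}\le\sqrt{ee'}+\sqrt{2ee'}.$$
Hence $\zeta(U^+)\le3\zeta(U)^2$. Apply \eqref{scalar} to $\xi_j=3\zeta((W/K)^{b_1\dots b_j})$, with plus as heads, and use $W^b/K\preceq(W/K)^b$.

\medskip\noindent
\emph{The bound on $g$.} Write $\bar P=P*U_K$ and $\tau(W)=\E\|P-\bar P\|_1$, where $P$ is the posterior of $W$. We have $g(W,K)=\E\sum_xP(x)\log(P(x)/\bar P(x))$, so Pinsker's inequality gives $\tau(W)\le2\sqrt{g(W,K)}$. At points where $P>\bar P$, the bound $P\le2^m\bar P$ gives
$$P\log\frac P{\bar P}=(P-\bar P)\log\frac P{\bar P}+\bar P\log\frac P{\bar P}\le(m+2)(P-\bar P).$$
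Hence $g(W,K)\le(m+2)\tau(W)$.

From $P*P'-P*P'*U_K=(P-\bar P)*(P'-\bar P')$ we get $\tau(W^-)\le\tau(W)^2$. Next, let $\Pi$ average a function on $V^2$ over the translations $(v,v)$, $v\in K$. Then $\tau(W^+)=\E\|P\otimes P'-\Pi(P\otimes P')\|_1$. The map $\Pi$ is an $\ell^1$ contraction that fixes $\bar P\otimes\bar P'$, so
$$\tau(W^+)\le2\,\E\|P\otimes P'-\bar P\otimes\bar P'\|_1\le4\tau(W).$$
Apply \eqref{scalar} to $\xi_j=\tau(W^{b_1\dots b_j})$, with minus as heads.
\end{proof}

We now prove (iii). Fix $\beta'\in(\beta,1/2)$, put $\alpha=1/2-\beta'$, and assume that $m\le2^{n^{\kappa}}$ with $\kappa=\min\{\beta,\alpha c/2\}$. All constants below depend only on $\beta$, and as before we may take $n=2^k$ large.

Write a random word of length $k$ as $ab$, where $a$ has length $k_1=\lfloor\alpha k\rfloor$, and put $n_1=2^{k_1}\ge n^\alpha/2$. Since $(1-\alpha)/2>\beta'$, Hoeffding's inequality shows that $b$ contains at least $\beta'k$ signs of each kind, except with probability $O(n^{-c'})$ for some $c'>0$. When it does, both thresholds in Lemma \ref{fine} are at most
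$$(m+2)2^{-n^{\beta'}/2}\le\tfrac12\,2^{-n^\beta}.$$

For the matrices, apply \eqref{goal} at length $n_1$. This gives subspaces $K_a$ with $f(W^a,K_a)\le m2^{-n_1^c}\le1/n$. By Lemma \ref{fine}, we have $f(W^{ab},K_a)\le2^{-n^\beta}$ except with probability $O(n^{-1/8}+n^{-c'})$. Set $K_{ab}=K_a$ when this bound holds, and $K_{ab}=V$ otherwise. Then $H(W^{ab}/K_{ab})\le2^{-n^\beta}$ for every word, and
$$\E\dim K_{ab}\le H(W)+m\cdot O\bigl(n^{-\alpha c}+n^{-1/8}+n^{-c'}\bigr).$$

For the number of polarized indices, apply both parts of Lemma \ref{fine} to $W^a$ and $K(W^a)$. By Jensen's inequality and \eqref{rough},
$$\pp\{\Delta(W^{ab})>2^{-n^\beta}\}\le12\,\E\Delta(W^a)^{1/8}+O(n^{-c'})\le12\,H(W)^{1/8}n_1^{-1/16000}+O(n^{-c'}).$$
Since $H(W)^{1/8}\le1+\sqrt{H(W)}$, Lemma \ref{compare} completes the proof, with $c_\beta=\min\{\kappa,c',\alpha/16000\}$.\qed

\subsection{Proof of Proposition \ref{limits}}

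(a) Let the rows be independent, with row $j$ i.i.d.\ Bernoulli$(\sin^2(j\delta))$, where $\delta=\pi/(4m)$. The Bernoulli laws for $j-1$ and $j$ have Hellinger affinity $\cos\delta$. The total variation distance between their $n$-fold products is therefore at most
$$\sqrt{1-\cos^{2n}\delta}\le\sqrt n\,\delta\le\pi/32<0.1.$$
Fix $i$, and let $e_j$ be the least error probability in guessing $Y_i[j]$ from the earlier entries of row $j$. With $e_0=0$, which corresponds to a zero row, we have $|e_j-e_{j-1}|<0.1$ and $e_m=1/2$. Hence some $e_j$ lies in $[0.1,0.2]$. As the other rows are independent of row $j$,
$$0.2\le2e_j\le H(Y_i[j]|Y^{i-1})\le h_2(e_j)<0.8.$$

(b) Let $h_i=H(Y_i[1]|Y^{i-1})$. Choose a maximal independent set of columns of $A_i$, and condition on the coordinates of $Y_i$ outside this set. The rows being i.i.d., we get $1\ge H(A_iY_i|Y^{i-1})\ge\rank(A_i)\,h_i$.

For a binary source, the parameter $\mathcal Z(W)=2\E\sqrt{P_Z(0)P_Z(1)}$ satisfies $\mathcal Z(W^+)=\mathcal Z(W)^2$ and $\mathcal Z(W)^2\le H(W)$ \cite[Propositions 1 and 2]{ari3}. Also $\mathcal Z(W^-)\ge\mathcal Z(W)$, by concavity and $W\preceq W^-$. If the word of $i$ has $w$ plus signs, it follows that $h_i\ge(4p(1-p))^{2^w}$. Fix $\beta'\in(1/2,\beta)$. All but $o(n)$ indices have $2^w\le n^{\beta'}$, and for these $\rank(A_i)\le2^{O(n^{\beta'})}=o(m)$.\qed

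\subsection{Proof of Theorem \ref{sw}}

The users send $\sum_i|B_i|=\sum_i\nullity(A_i)$ bits in all, so Theorem \ref{main}(iii) gives the rate. The error probability of a most likely guess is at most the conditional entropy. Thus the probability that the first error occurs at column $i$ is at most
$$H(Y_i\,|\,Y^{i-1},Y_i[B_i])\le H(A_iY_i|Y^{i-1})\le2^{-n^\beta},$$
where we used that $A_iY_i$ and $Y_i[B_i]$ determine $Y_i$. Summing over $i$ finishes the proof.\qed

\appendix
\section{Appendix: proof of Lemma \ref{weak}}\label{app}

This is a qualitative version of the argument in \cite{park}. The function $\gamma$ is nondecreasing with values in $[0,1]$; let $\gamma_0$ be its limit at 0.

Fix $s\in(0,1]$ and write $\gamma=\gamma(s)$. Let $U$ be a source of entropy $h>0$ such that $U^-$ is $s$-sparse. By \eqref{order}, the sources $U$, $U^+$ and $U^{+-}$ are also $s$-sparse. Put $x=H(U^+)/h\le\gamma$ and $J=J(U)$. We have $H(U^{-+})\le\gamma(2-x)h$ and $H(U^{+-})=2xh-H(U^{++})$, so
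\begin{equation}\label{appJ}
0\le J\le2(\gamma-x)h-\gamma xh+H(U^{++}).
\end{equation}
Since $H(U^{++})\le\gamma xh$, this implies $J\le2(\gamma-x)h$.

Let $P,P'$ be independent posteriors of $U^{+-}$, and let $K=K(P')$. Convolution decreases neither $H(\,\cdot\,/K)$ nor $H_K$, so $H(P*P')\ge H(P/K)+H_K(P')$. Therefore
$$H(P)+H(P')-H(P*P')\le H_K(P)+\Delta(P').$$
The left side has expectation $H(U^{+-+})$. The subspace $K$ is independent of $P$, and Lemma \ref{cond}(b) gives $\E\dim K\le\E H(P')+\E\Delta(P')\le2h+33J$. By sparsity,
$$H(U^{++})\le H(U^{+-+})\le s(2h+33J)+33J\le2sh+132(\gamma-x)h.$$
Substituting in \eqref{appJ} and using $x\le\gamma$, we find
\begin{equation}\label{appx}
x^2+134x\le134\gamma(s)+2s.
\end{equation}
Let $x_s$ be the largest real number satisfying \eqref{appx}. We have shown that $H(U^+)\le x_sH(U)$ whenever $U^-$ is $s$-sparse.

Now let $W$ be $\lambda$-sparse. Lemma \ref{trim} gives a subspace $K$ with $\dim K\le2H(W)/s$ such that $W^-/K=(W/K)^-$ is $s$-sparse. Then
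$$H(W^+)\le H((W/K)^+)+\lambda\dim K\le(x_s+2\lambda/s)H(W).$$
Letting $\lambda\to0$ gives $\gamma_0\le x_s$, so $\gamma_0$ satisfies \eqref{appx}. Letting $s\to0$ then gives $\gamma_0^2\le0$.\qed

\end{document}
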